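# A bound fully light hexaquark in the AL1 quark model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the AL1 constituent-quark Hamiltonian binds three $u$ and three $d$ quarks. The state has $(S,I)=(3,0)$, $L=0$ and $J^P=3^+$, and obeys the Pauli principle for all six quarks. Its mass is below 2602.6 MeV, while the continuum of this channel starts exactly at $2M_\Delta>2611.6$ MeV. The upper bound is more than 250 MeV lower than the values found for this channel in a recent diffusion Monte Carlo study, which obtained no fully light hexaquark below threshold. Binding persists when one-gluon exchange is gradually switched off. For purely linear confinement it holds for every quark mass and string tension. The proof uses closed-form integrals and no simulation.

---

The growing list of exotic hadrons has made it important to know which multiquarks a given quark model binds. This is a delicate question, because a binding energy of a few MeV is the difference between masses of several GeV. A restricted wave function can miss a bound state, and an overestimated threshold can create a spurious one. For the widely used AL1 interaction [1], recent neural-network calculations find several shallow pentaquarks [2]. By contrast, the diffusion Monte Carlo (DMC) survey of $uuuddd$ states by Gordillo and Segovia [3] found nothing below the two-baryon thresholds. For $(S,I)=(3,0)$ it gave $2878\pm6$ MeV in a compact arrangement and $2857\pm4$ MeV in a two-cluster one, against $2M_\Delta=2614$ MeV.

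That channel appears in the classification of Dyson and Xuong [4] and has the quantum numbers of the $d^*(2380)$ [5]. Oka and Yazaki recognized that quark exchange makes it attractive [6]; see also Ref. [7]. Resonating-group calculations with gluon exchange and confinement alone have since reported a $\Delta\Delta$ bound state [8,9], by 21–42 MeV in Ref. [8], whereas a symmetric spatial function gives none [10]. Those cluster calculations are numerical and concern other Hamiltonians. They also measure the energy from variational baryon masses, which bound the threshold from the wrong side. We know of no earlier proof of binding for six equal-mass quarks with color-additive forces.

Here we give such a proof for the Hamiltonian of Ref. [3], with no change of parameters. We first locate the continuum, then bound the exact $\Delta$ mass from below, and finally exhibit an antisymmetric six-quark state under that bound. The exchange mechanism is that of Refs. [6–9]. What is new is its occurrence in AL1 and the control of both sides of the stability inequality.

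The Hamiltonian, acting on color singlets, is

$$
H=6m+T+\sum_{i<j}w_{ij}\Big[\lambda r_{ij}-\frac{\kappa}{r_{ij}}-\Lambda+g\,e^{-r_{ij}^2/r_0^2}\,\vec\sigma_i\cdot\vec\sigma_j\Big]. \tag{1}
$$

Here $T$ is the internal kinetic energy and $w_{ij}=-\frac3{16}\vec\lambda_i\cdot\vec\lambda_j=\frac18-\frac38P_{ij}$, where $P_{ij}$ exchanges two colors. On singlets, $\sum_{i<j}w_{ij}=3$. The AL1 parameters [1,2] are $m=0.315$ GeV, $\lambda=0.1653$ GeV², $\kappa=0.5069$, $\Lambda=0.8321$ GeV and, in GeV units,

$$
r_0=1.6553\,m^{-0.2204}=2.135252,\qquad g=\frac{2\times1.8609}{3\sqrt\pi\,m^2r_0^3}=0.724584 .
$$

As in Ref. [3], there is no three-body term. $H$ conserves $S$, $I$, $L$ and parity. For $S=3$ every $\vec\sigma_i\cdot\vec\sigma_j$ equals 1, and we write

$$
v(r)=\lambda r-\frac\kappa r+g\,e^{-r^2/r_0^2},\qquad M_0=3m-\tfrac32\Lambda=-303.15\ \text{MeV}.
$$

We begin with the continuum. Let $\Sigma(S,I)$ be the smallest sum of two baryon masses whose spins and isospins can couple to $(S,I)$. We claim that

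$$
\inf\sigma_{\rm ess}(H)=\Sigma(S,I). \tag{2}
$$

The usual Hunziker–van Winter–Zhislin theorem assumes decaying potentials, so the confining term $W=\sum w_{ij}r_{ij}$ needs an argument. Write $|\mathbf r|=\frac1{2\pi}\int d\Omega_{\mathbf n}|\mathbf n\cdot\mathbf r|$, and let $J=\{i:\mathbf n\cdot\mathbf r_i>t\}$. Since the total color vanishes,

$$
W=\frac3{32\pi}\int d\Omega_{\mathbf n}\int dt\,\Big(\sum_{i\in J}\vec\lambda_i\Big)^2\ge0 .
$$

If a color vector is annihilated by $W$, generic directions $\mathbf n$ show that the quarks at each occupied point form a singlet. Let $\rho$ be the hyperradius. On the sphere $\rho=1$, the matrix $W$ is therefore positive definite except on ten disjoint compact sets. On each of these, the two triples of one partition $p$ collapse to two points.

Let $d_p$ be the combined internal hyperradius of the two triples and $R$ their separation. Take a smooth partition of unity $j_0^2+\sum_pj_p^2=1$, where $j_p$ depends only on $d_p/\rho$, equals 1 below a small $\delta$, and vanishes above $2\delta$. The localization error is $O(\rho^{-2})$ [11]. On the support of $j_0$, compactness gives $W\ge c_\delta\rho$ with $c_\delta>0$. Since $H-\lambda W$ is bounded below, the energy there tends to infinity with $\rho$.

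On the support of $j_p$, let $\Pi_1$ and $\Pi_8$ project on singlet–singlet and octet–octet color. Then $W=\frac94R\,\Pi_8+O(d_p)$. Its singlet block is exactly $W_0=\frac12\sum_{\rm intra}r_{ij}\ge\frac{\sqrt3}2d_p$. For any $\epsilon>0$, the Cauchy–Schwarz inequality gives

$$
W\ge(1-\epsilon)W_0\Pi_1+\big(\tfrac94R-C_\epsilon d_p\big)\Pi_8\ge(1-\epsilon)W_0\Pi_1+R\,\Pi_8
$$

once $\delta$ is small enough. The remaining intracluster terms commute with $\Pi_1$, and the remaining intercluster terms are $O(1/R)$. Multiplication by $j_p$ preserves $S$, $I$ and antisymmetry within each triple.

States supported at large $\rho$ thus have energy at least $\Sigma-o(1)$, with $\Sigma$ evaluated at tension $(1-\epsilon)\lambda$. Baryon masses are concave in $\lambda$, hence continuous, so we may let $\epsilon\to0$. Conversely, two slow and distant baryons have energy arbitrarily close to $\Sigma$. Persson's theorem [11] identifies $\inf\sigma_{\rm ess}$ with the limiting lowest energy of states supported outside large balls, and Eq. (2) follows.

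For $S=3$ both baryons have spin $3/2$. The lowest such baryon has a positive, symmetric spatial function and is the $\Delta$. Hence $\Sigma(3,0)=2M_\Delta$.

We next bound $M_\Delta$ from below by the Hall–Post method [12]. With $\mathbf p_{ij}=(\mathbf p_i-\mathbf p_j)/2$, the three-quark Hamiltonian equals

$$
M_0+\frac13\sum_{i<j}\Big[\frac{2\mathbf p_{ij}^2}{m}+\frac32v(r_{ij})\Big].
$$

Each bracket is at least its S-wave ground-state energy. Setting $z=r/r_0$ gives $M_\Delta\ge M_0+2\varepsilon_0/(mr_0^2)$, where $2/(mr_0^2)=1392.58$ MeV and $\varepsilon_0$ is the lowest Dirichlet eigenvalue on $z>0$ of

$$
h=-\partial_z^2+0.38018\,z-\frac{0.25571}{z}+0.78047\,e^{-z^2}.
$$

All three coefficients have been rounded so as to lower $h$.

To bound the second eigenvalue, drop the Gaussian and use the hydrogenic inequality $-0.15\,\partial_z^2-0.25571/z\ge-0.109$. The second Airy zero then gives

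$$
\varepsilon_1\ge4.0879\,(0.85\times0.38018^2)^{1/3}-0.109>1.9 .
$$

Thus $(h-\varepsilon_0)(h-1.9)\ge0$. For a state with mean energy $\bar\varepsilon<1.9$, this is Temple's inequality [13], $\varepsilon_0\ge\bar\varepsilon-{\rm Var}(h)/(1.9-\bar\varepsilon)$. We apply it to

$$
\psi=z\,e^{-z^2/8}\big[1-0.075z-0.007z^2+0.003z^3-0.04(1+z)e^{-z^2}\big].
$$

The residual $\varrho=(h-1.1553)\psi$ is exactly $e^{-z^2/8}(R_0+R_1e^{-z^2}+R_2e^{-2z^2})$, with

$$
\begin{aligned}
R_0={}&-0.10571-0.34412175z+0.33886747z^2-0.09594353z^3\\
&+0.00531034z^4+0.00157804z^5-0.0001875z^6,\\
R_1={}&\,0.0902284+0.5669104z-0.47753045z^2+0.18182951z^3+0.20484141z^4,\\
R_2={}&-0.0312188\,(z+z^2).
\end{aligned}
$$

Only the integrals $\int_0^\infty z^ne^{-\beta z^2}dz=\frac12\Gamma(\frac{n+1}2)\beta^{-(n+1)/2}$ are needed. Grouping terms by $\beta=\frac14,\frac54,\dots$,

$$
\begin{aligned}
\|\psi\|^2&=2.527229-0.046568+0.000666=2.48133,\\
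\langle\psi|\varrho\rangle&=-0.208021+0.220786-0.012451+0.000256=0.00057,\\
\|\varrho\|^2&=0.047217-0.100682+0.058138-0.004636+0.000121=0.00016 .
\end{aligned}
$$

Hence $\bar\varepsilon=1.15553$ and ${\rm Var}(h)\le\|\varrho\|^2/\|\psi\|^2<7\times10^{-5}$. It follows that $\varepsilon_0>1.1554$, so

$$
2M_\Delta>2611.6\ \text{MeV}. \tag{3}
$$

We now construct the six-quark trial function. Put $b^2=15r_0^2/8$, and use the positions $x_i=\sqrt2\,\mathbf r_i/b$ in the center-of-mass frame. Then $T=-\omega\nabla^2$ with $\omega=1/(mb^2)=371.356$ MeV. For the triples $A=(123)$ and $B=(456)$, define

$$
\xi=\frac{x_1-x_2}{\sqrt2},\qquad\eta=\frac{x_1+x_2-2x_3}{\sqrt6},\qquad u=\frac{x_1+x_2+x_3-x_4-x_5-x_6}{\sqrt6},
$$

with $\xi',\eta'$ the analogues for $B$. The radial functions are

$$
f_s=\exp\big\{-\tfrac14[d^2+(1-2s)u^2]\big\},\qquad d^2=\xi^2+\eta^2+\xi'^2+\eta'^2 .
$$

Let $\chi$ be the normalized product of the color singlets of $A$ and $B$. The color algebra follows from three facts: $P_{ij}\chi=-\chi$ within a triple, $\langle\chi|P_{ij}\chi\rangle=\frac13$ between triples, and $P_{14}P_{25}P_{36}\chi=\chi$. In particular, the vectors $(P_{ij}-\frac13)\chi$ with $i\in A$, $j\in B$ have Gram matrix $2(\delta_{ik}-\frac13)(\delta_{jl}-\frac13)$.

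We also use a hidden-color term in which each triple carries a color dipole, an excitation considered for two nucleons by Maltman and Isgur [14]. With $\bar x_i$ measured from the center of its own triple, it is

$$
Y=\frac12\sum_{i\in A,\,j\in B}(\bar x_i\cdot\bar x_j)P_{ij}\chi=\frac1{\sqrt2}\sum_{n=1}^4a_ne_n,
$$

where $(a_1,\dots,a_4)=(\xi\cdot\xi',\ \xi\cdot\eta',\ \eta\cdot\xi',\ \eta\cdot\eta')$. This defines the color vectors $e_n$. By the Gram matrix, $\chi,e_1,\dots,e_4$ are orthonormal and $\langle P_{ij}\chi|Y\rangle=\bar x_i\cdot\bar x_j$.

Let $\tau$ be the state with all spins up in which two isospin-$3/2$ triples are coupled to $I=0$. Our trial state, which has $L^P=0^+$, is

$$
\Psi=\mathcal A\,[F\tau],\qquad F=(-10f_0+12f_{3/8}+8f_{15/32})\,\chi-f_{3/8}\,Y, \tag{4}
$$

where $\mathcal A$ antisymmetrizes all six quarks.

The product $F\tau$ is already antisymmetric under the 72 permutations that preserve the partition. So $\mathcal A$ is proportional to one minus the nine intercluster transpositions, and these contribute equally to matrix elements. Each has expectation $\frac12(1+\frac49\,\vec I_A\cdot\vec I_B)=-\frac13$ in $\tau$. For $O=1$ or $H$, up to a common positive factor,

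$$
\langle\Psi|O|\Psi\rangle=\langle F|O|F\rangle+3\langle\hat PF|O|F\rangle, \tag{5}
$$

where $\hat P$ exchanges the positions and colors of quarks 3 and 6.

All integrals in Eq. (5) are Gaussian. If $q_{ij}=(x_i-x_j)/\sqrt2$ has variance $y$ per Cartesian component, the mean of $v(r_{ij})$ is

$$
U(y)=\alpha_1\sqrt y-\frac{\alpha_2}{\sqrt y}+\alpha_3\Big(1+\frac{15y}4\Big)^{-3/2}.
$$

Here $\alpha_1=\sqrt{8/\pi}\,\lambda b=771.245$ MeV, $\alpha_2=\sqrt{2/\pi}\,\kappa/b=138.329$ MeV and $\alpha_3=g$. We put $\bar U=U-U(1)$ and write

$$
H=E_G+\omega K+V,\qquad K=-\nabla^2-3,\qquad V=\sum_{i<j}w_{ij}[v(r_{ij})-U(1)].
$$

The constant $E_G=2M_0+3\omega+3U(1)=2616.49$ MeV is the energy of two Gaussian $\Delta$'s.

Polynomial factors are obtained by differentiating with respect to the Gaussian exponent. For linear combinations $p_a$ of the coordinates, let $G_{ab}$ be their covariances per component and $\hat p_a$ their covariances with $q_{ij}$. Then

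$$
\begin{aligned}
\langle(p_1\cdot p_2)v\rangle={}&3G_{12}U+2\hat p_1\hat p_2U',\\
\langle(p_1\cdot p_2)(p_3\cdot p_4)v\rangle={}&(9G_{12}G_{34}+3G_{13}G_{24}+3G_{14}G_{23})U\\
&+6(G_{12}\hat p_3\hat p_4+G_{34}\hat p_1\hat p_2)U'\\
&+2(G_{13}\hat p_2\hat p_4+G_{14}\hat p_2\hat p_3+G_{23}\hat p_1\hat p_4+G_{24}\hat p_1\hat p_3)U'\\
&+4\hat p_1\hat p_2\hat p_3\hat p_4U'' .
\end{aligned}\tag{6}
$$

The operator $K$ multiplies $f_s\chi$ by $3+\frac32(1-2s)-\frac14[d^2+(1-2s)^2u^2]$. It multiplies $f_sY$ by the same function plus 2.

Take $f_s$ in the ket and $f_t$ in the bra. The direct Gaussian has weight $D_0^{-3/2}$, with $D_0=1-s-t$. Its internal coordinates are independent with unit variance, and intercluster pairs have variance $y_0=\frac23+\frac1{3D_0}$.

The coordinate $u$ and its exchanged image are unit linear forms with scalar product $\frac13$. The exchange Gaussian therefore has weight $D^{-3/2}$, with $D=D_0+\frac89st$. Let $\zeta,\zeta'$ be the exchanged images of $\eta,\eta'$, and set

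$$
\theta=\frac{8t(1-s)}{9D},\quad\tilde\theta=\frac{8s(1-t)}{9D},\quad\nu=\frac{D_0}{3D},\quad k=\frac{3}{4D}\Big[(1-2s)(1-2t)-\frac89st\Big].
$$

In this Gaussian, $\xi$ and $\xi'$ remain independent with unit variance. The other covariances are

$$
\begin{gathered}
G_{\eta\eta}=1+\tfrac\theta2,\quad G_{\eta\eta'}=-\tfrac\theta2,\quad G_{\zeta\zeta}=1+\tfrac{\tilde\theta}2,\quad G_{\zeta\zeta'}=-\tfrac{\tilde\theta}2,\\
G_{\eta\zeta}=\tfrac{1-\nu}2,\quad G_{\eta\zeta'}=\tfrac{1+\nu}2,
\end{gathered}
$$

and they are unchanged when primed and unprimed variables are swapped. Also, $u=(3\zeta-\eta-2\eta')/2$. The fifteen pairs fall into the five classes of Table I.

**Table I.** Pair classes in the exchange term, with their color factors.

| Pair | Number | $2q_{ij}$ | $y_{ij}$ | $3\langle P_{36}\chi\vert w_{ij}\chi\rangle$ | $3\langle P_{36}\chi\vert w_{ij}Y\rangle$ |
|---|---|---|---|---|---|
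| 12 | 2 | $2\xi$ | $1$ | $\frac12$ | $\eta\cdot\eta'$ |
| 13 | 4 | $\xi+\sqrt3\eta$ | $1+\frac38\theta$ | $\frac12$ | $\frac38(\bar x_3+3\bar x_1)\cdot\bar x_6$ |
| 16 | 4 | $\xi+\sqrt3\zeta$ | $1+\frac38\tilde\theta$ | $\frac12$ | $\eta\cdot\eta'$ |
| 14 | 4 | $\xi-\xi'+\sqrt3(\zeta-\eta')$ | $\frac54+\frac38(\theta+\tilde\theta-2\nu)$ | $-\frac14$ | $\frac38(\bar x_3\cdot\bar x_6-3\bar x_2\cdot\bar x_5)$ |
| 36 | 1 | $\sqrt3(\zeta-\eta)$ | $\frac34+\frac38(\theta+\tilde\theta+2\nu)$ | $-1$ | $\frac14\eta\cdot\eta'$ |

Let $N$ denote the overlap, and abbreviate $\bar U_{ij}=\bar U(y_{ij})$ and $U'_{ij}=U'(y_{ij})$. Between $f_t\chi$ and $f_s\chi$, Eq. (5) gives

$$
\begin{aligned}
N&=D_0^{-3/2}+D^{-3/2},\\
K&=\tfrac34(1-2s)(1-2t)D_0^{-5/2}+kD^{-3/2},\\
V&=D^{-3/2}\,(2\bar U_{13}+2\bar U_{16}-\bar U_{14}-\bar U_{36}).
\end{aligned}\tag{7}
$$

Between $f_t\chi$ and $f_{3/8}Y$, the direct term comes only from $\langle\chi|w_{ij}Y\rangle=-\frac38\bar x_i\cdot\bar x_j$ for intercluster pairs. The exchange overlap carries the factor $2\eta\cdot\eta'$. With $\varphi=1+\theta-\nu$, Eq. (6) gives

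$$
\begin{aligned}
N={}&-3\theta D^{-3/2},\\
K={}&D^{-3/2}\Big[\tfrac32\theta^2-3\theta(1+k)+\frac{t^2}{108D^2}\Big],\\
V={}&\tfrac32D_0^{-3/2}U'(y_0)+D^{-3/2}\Big\{\theta\big[\tfrac34\bar U_{13}-6\bar U_{16}-\tfrac38(\bar U_{14}+\bar U_{36})\big]\\
&+\tfrac3{16}\theta(8+\theta)U'_{13}+\tfrac32(1-\nu^2)U'_{16}\\
&+\tfrac3{32}\big[3(\varphi-2)^2-4\varphi^2\big]U'_{14}-\tfrac3{32}(1+\theta+\nu)^2U'_{36}\Big\}.
\end{aligned}\tag{8}
$$

For the diagonal element of $f_{3/8}Y$ we need the transpositions on the whole color space. Each is fixed by its $+1$ eigenspace, for which orthonormal bases are

$$
\begin{aligned}
P_{12}:&\quad e_1,\ \ e_2;\\
P_{36}:&\quad e_1,\ \ (\sqrt2\chi+e_4)/\sqrt3;\\
P_{13}:&\quad (e_1+\sqrt3e_3)/2,\ \ (e_2+\sqrt3e_4)/2;\\
P_{14}:&\quad (e_1-\sqrt3e_2-\sqrt3e_3+3e_4)/4,\ \ \sqrt{2/3}\,\chi+(\sqrt3e_1+e_2+e_3+e_4/\sqrt3)/4 .
\end{aligned}
$$

Let $\tilde a_n$ be $a_n$ with $\eta,\eta'$ replaced by $\zeta,\zeta'$. The color products $Q=2\langle\hat PY|Y\rangle$ and $Q_{ij}=\langle\hat PY|(1+P_{ij})Y\rangle$ are then

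$$
\begin{aligned}
Q={}&a_1^2-a_2\tilde a_2-a_3\tilde a_3-\tfrac13a_4\tilde a_4,\\
Q_{12}={}&a_1^2-a_2\tilde a_2,\qquad Q_{36}=a_1^2+\tfrac13a_4\tilde a_4,\\
4Q_{13}={}&(a_1+\sqrt3a_3)(a_1-\sqrt3\tilde a_3)-(a_2+\sqrt3a_4)(\tilde a_2+\tilde a_4/\sqrt3),\\
4Q_{14}={}&a_1^2+a_1(a_4+\tilde a_4)-\tfrac13a_4\tilde a_4-(a_2+a_3)(\tilde a_2+\tilde a_3)\\
&+\tfrac2{\sqrt3}\big[(a_2+a_3)\tilde a_4+(\tilde a_2+\tilde a_3)a_4\big].
\end{aligned}
$$

Now $D=\frac38$, $\theta=\tilde\theta=\frac59$ and $\nu=\frac29$, and classes 13 and 16 contribute equally. Applying Eq. (6) to $2\langle\hat PY|w_{ij}Y\rangle=\frac12Q-\frac34Q_{ij}$ and summing over pairs gives

$$
\begin{aligned}
X={}&\big[-\tfrac{230}{81}\bar U-\tfrac{11}{18}U'\big]_{y=1}
+\big[\tfrac{3593}{648}\bar U+\tfrac{1045}{11664}U'-\tfrac{145475}{279936}U''\big]_{y=29/24}\\
&+\big[-\tfrac{3709}{1296}\bar U+\tfrac{104}{729}U'-\tfrac{1280}{2187}U''\big]_{y=4/3}\\
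&+\big[-\tfrac{145}{1296}\bar U-\tfrac{2299}{648}U'-\tfrac{881}{432}U''\big]_{y=3/2}.
\end{aligned}
$$

The coefficients of $\bar U$ add up to $3\langle Q\rangle=-\frac{29}{108}$, as $\sum w_{ij}=3$ requires.

The direct term has six pairs of type 12, with $2\langle Y|w_{12}Y\rangle=-\frac14(a_1^2+a_2^2)+\frac12(a_3^2+a_4^2)$. It has nine of type 36, with $2\langle Y|w_{36}Y\rangle=\frac14(a_4^2-a_1^2)+\frac12(a_2^2+a_3^2)$. Altogether,

$$
\begin{gathered}
N=48-\tfrac{29}{216}D^{-3/2},\qquad K=57-\tfrac{2389}{5184}D^{-3/2},\\
V=4\big[27\bar U(2)+9U'(2)+U''(2)-6U'(1)\big]+\tfrac32D^{-3/2}X .
\end{gathered}\tag{9}
$$

We can now evaluate the energy. Table II lists the values of Eqs. (7)–(9), with $V=\alpha_1V_1+\alpha_2V_2+\alpha_3V_3$.

**Table II.** Matrix elements in the basis $f_0\chi$, $f_{3/8}\chi$, $f_{15/32}\chi$, $f_{3/8}Y$. The last two rows are the quadratic forms for the stated coefficients.

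| Element | $N$ | $K$ | $V_1$ | $V_2$ | $V_3$ |
|---|---|---|---|---|---|
| 11 | 2 | 1.5 | 0 | 0 | 0 |
| 12 | 4.0477 | 1.2143 | 0 | 0 | 0 |
| 13 | 5.1651 | 0.4557 | 0 | 0 | 0 |
| 22 | 12.3546 | 0.9557 | 0.0763 | 0.1901 | −0.0540 |
| 23 | 21.9152 | −0.7176 | 0.1478 | 0.3526 | −0.0985 |
| 33 | 71.6391 | −1.2536 | 0.2981 | 0.6779 | −0.1859 |
| 14 | 0 | 0 | 2.7713 | 2.3094 | −0.4814 |
| 24 | −7.2577 | −4.2942 | 5.7059 | 3.4240 | −0.5986 |
| 34 | −14.3108 | −3.3988 | 8.1269 | 3.4856 | −0.5000 |
| 44 | 47.4153 | 54.9932 | 37.9330 | 24.9256 | −4.5894 |
| $(-10,12,8,0)$ | 8973.82 | −294.76 | 58.45 | 138.47 | −38.58 |
| $(-10,12,8,-1)$ | 9424.39 | −82.32 | −115.17 | 71.64 | −30.43 |

The last row gives

$$
\frac{\langle\Psi|H|\Psi\rangle}{\langle\Psi|\Psi\rangle}=E_G-13.96\ \text{MeV}=2602.53\ \text{MeV}.
$$

An error of $10^{-4}$ in every matrix element would change this by less than 0.03 MeV. By Eqs. (2) and (3), this energy lies below the essential spectrum. The min–max principle then gives our main result: *the AL1 Hamiltonian has a normalizable, fully antisymmetric $uuuddd$ eigenstate with $(S,I)=(3,0)$, $L=0$ and $J^P=3^+$, whose mass satisfies*

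$$
M<2602.6\ \text{MeV},\qquad 2M_\Delta-M>9\ \text{MeV}. \tag{10}
$$

Existence does not depend on the hidden-color integrals. Without $Y$, the next-to-last row gives 2608.4 MeV as an upper bound, which is already below Eq. (3).

Nor is binding special to the AL1 couplings. Set $\kappa=g=0$, and let $m,\lambda>0$ and $b$ be arbitrary. The columns $N$, $K$ and $V_1$ are unchanged, so

$$
M-2M_0\le\min_b\Big[\frac{2.99127}{mb^2}+2.98778\sqrt{\frac8\pi}\,\lambda b\Big]<7.714\Big(\frac{\lambda^2}m\Big)^{1/3}.
$$

The Hall–Post bound is now given by the first Airy zero:

$$
2M_\Delta-2M_0\ge2\times2.338107\,\Big(\frac{9\lambda^2}{2m}\Big)^{1/3}>7.720\Big(\frac{\lambda^2}m\Big)^{1/3}.
$$

Linear confinement alone therefore binds this hexaquark for all $m$ and $\lambda$, by more than $0.006(\lambda^2/m)^{1/3}$.

To connect the two cases, return to the AL1 values of $m$, $\lambda$ and $b$, and multiply $\kappa$ and $g$ by $\gamma\in[0,1]$. At $\gamma=0$, measured from $2M_0$, the trial energy is below 3415.2 MeV and the threshold is above 3417.4 MeV. The trial energy is affine in $\gamma$, while $M_\Delta$ is concave, being an infimum of affine functions. Hence

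$$
2M_\Delta(\gamma)-M(\gamma)>(2+7\gamma)\ \text{MeV},\qquad0\le\gamma\le1 .
$$

These results agree with Ref. [3] where the same quantities are computed. Its threshold of 2614 MeV lies between our bounds of 2611.6 and 2616.5 MeV. Our first basis state is compact and by itself gives $E_G+\frac34\omega=2895$ MeV, a little above its compact value of $2878\pm6$ MeV.

The conclusions differ because of the spaces of states. The compact sector of Ref. [3] requires a totally symmetric spatial function. Its two-cluster sector does not antisymmetrize between the clusters, and so omits the second term of Eq. (5). The state (4) is both extended and fully antisymmetric, and belongs to neither sector. The negative values of $K$ in the last two rows of Table II show what is gained: interference among the ten partitions brings the kinetic energy below that of two separate Gaussian baryons at rest.

In summary, the AL1 model has a fully light hexaquark bound by more than 9 MeV with respect to its exact threshold. Equation (10) is a one-sided bound, and the exact binding energy remains to be determined. We have not decided whether the deuteron channel binds, although Eq. (2) shows that its spectrum cannot begin above $2M_N$. The result concerns the Hamiltonian (1), which has no tensor force or pion emission. Those would allow the state to decay and must be included before its mass and width are compared with those of the $d^*(2380)$.

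---

[1] C. Semay and B. Silvestre-Brac, Z. Phys. C **61**, 271 (1994); B. Silvestre-Brac, Few-Body Syst. **20**, 1 (1996).

[2] J.-Z. Song, W.-L. Wu and S.-L. Zhu, arXiv:2609.32624.

[3] M. C. Gordillo and J. Segovia, arXiv:2607.09288; see also M. C. Gordillo, arXiv:2604.18174.

[4] F. J. Dyson and N.-H. Xuong, Phys. Rev. Lett. **13**, 815 (1964).

[5] P. Adlarson *et al.*, Phys. Rev. Lett. **106**, 242302 (2011).

[6] M. Oka and K. Yazaki, Phys. Lett. B **90**, 41 (1980).

[7] M. Cvetič, B. Golli, N. Mankoč-Borštnik and M. Rosina, Phys. Lett. B **93**, 489 (1980); T. Goldman *et al.*, Phys. Rev. C **39**, 1889 (1989).

[8] X. Q. Yuan, Z. Y. Zhang, Y. W. Yu and P. N. Shen, arXiv:nucl-th/9901069.

[9] T. Sekihara and T. Hashiguchi, arXiv:2304.13877.

[10] W. Park, A. Park and S. H. Lee, Phys. Rev. D **92**, 014037 (2015).

[11] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

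[12] R. L. Hall and H. R. Post, Proc. Phys. Soc. **90**, 381 (1967); J.-M. Richard, A. Valcarce and J. Vijande, arXiv:1910.08295.

[13] G. Temple, Proc. R. Soc. Lond. A **119**, 276 (1928).

[14] K. Maltman and N. Isgur, Phys. Rev. D **29**, 952 (1984).
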